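\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4-1}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{braket}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{\text{d}}
\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ad}{\text{Ad}}
\newcommand{\tf}{\mathsf{t}}

\begin{document}

\title{Resummation of soft gluon and Coulomb effects at full colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to sum soft gluon emissions and Coulomb (Glauber)
exchanges together, to all orders and with no expansion in colour. The
jet veto cross section is the average, over a random walk of Wilson
lines, of a weight whose modulus never exceeds one. It can be computed
to a prescribed accuracy at polynomial cost. We also bound the total
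effect of Coulomb exchange. At fixed $\alpha_s L$ and for a real
hard-scattering matrix, the super-leading logarithms, including all of
their mixing with non-global logarithms, sum to a correction of at
most order $\alpha_s\ln(1/\alpha_s)$.
\end{abstract}

\maketitle

{\it Introduction} -- We present an exact Monte Carlo representation
of amplitude-level soft-gluon evolution, valid for coloured incoming
partons and any number of Coulomb exchanges. Our goal is to improve on
the resummation of De Angelis, Forshaw and Pl\"atzer \cite{DFP}, who
computed jet veto cross sections for colour-singlet initial states by
sampling colour flows, with the Sudakov operator truncated at order
$1/N_c^d$. Their method has since been applied to hadronic processes
and can accommodate Coulomb exchanges \cite{FPT1,FPT2}, but it remains
an expansion in $1/N_c$ \cite{HP} (see also \cite{NS}). The Langevin
method of Weigert, Hatta and Ueda \cite{Weigert,HU1,HU2} sums
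non-global logarithms \cite{DS} at $N_c=3$. It omits Coulomb exchanges
and therefore the super-leading logarithms \cite{FKS1,FKS2}, whose
inclusion was left open in \cite{HU2}. Conversely, the super-leading
logarithms have been summed with a single wide-angle gluon,
analytically \cite{BNS,BNSS,Boer1,Boer2} and recently by Monte Carlo,
for two exchanges at the first non-vanishing order in $1/N_c$
\cite{Schalch}. We know of no earlier method that sums both series
together without expanding in colour.

In the next section we construct the representation, which is
Eq.~\eqref{eq:main}, and prove that it reproduces the sum over all
gluon multiplicities. We then bound the error made in discretising it,
Eq.~\eqref{eq:bias}. In the section after that we use it to bound the
effect of Coulomb exchange on an arbitrary observable,
Eqs.~\eqref{eq:bound1} and \eqref{eq:bound2}. As in \cite{DFP}, we work
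in the strongly ordered soft approximation with a collinear cutoff.
Our results are analytic and we report no simulations.
\vspace*{1ex}

{\it Summing soft-gluon and Coulomb effects} -- Consider a hard process
involving massless quarks and gluons, of which partons 1 and 2 are
incoming and back to back. Its colour amplitude satisfies
$\sum_j\bT_j^a\ket{\cM}=0$ and we normalize $\braket{\cM|\cM}=1$. A
general hard-scattering matrix $\bd{H}$ of unit trace is a convex
combination of terms $\ket{\cM}\bra{\cM}$. Gluons are ordered in a
scale $k$, with $Q>k>Q_0$, which we trade for
\beq
t=\int_k^Q\frac{\dd k'}{k'}\,\frac{\alpha_s}{\pi}\in[0,\tau]~.
\eeq
For fixed coupling $\tau=\alpha_sL/\pi$, where $L=\ln(Q/Q_0)$.
Directions are unit three-vectors $x,y$ and we write
$\dd y=\dd\Omega_y/4\pi$. The eikonal current of a parton travelling
along $x$, projected on the physical polarizations of a gluon
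travelling along $y$, is
\beq
J_x(t,y)=\frac{x-(x\cdot y)\,y}{1-x\cdot y}\,
\Theta(1-x\cdot y>\lambda)\,\vartheta(t,y)~, \label{eq:J}
\eeq
where $0<\lambda\le1/2$ is the collinear cutoff. For energy ordering
$\vartheta=1$. For transverse momentum ordering, which is the setting
in which super-leading logarithms were found \cite{FKS1}, $\vartheta$
restricts the modulus of the rapidity to be below $\ln(Q/k)$. In that
case we take $\lambda<1-\tanh L$, so that the cones around the beams
play no role. In either case
\beq
|J_x|^2\le\frac{2}{\lambda}~,\qquad
\int\dd y\,|J_x|^2\le\Lambda\equiv\ln\frac{2}{\lambda}~.
\label{eq:Lambda}
\eeq

The real and virtual corrections are built from
\beq
\bd{D}^a=\sum_jJ_{x_j}\bT_j^a~,\qquad
\bG=\frac12\int\dd y\;\bd{D}^a\cdot\bd{D}^a~,
\eeq
where $j$ labels the hard partons and all gluons emitted so far. An
emission acts as
$\bd{D}\ket{\cdot}=\sum_a\bd{D}^a\ket{\cdot}\otimes\ket{a}$, and the
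vector index of $J$ is summed in scalar products. Emission preserves
colour conservation, and on colour-conserving states
\beq
\bG=\sum_{i<j}(-\bT_i\cdot\bT_j)\int\dd y\;
\tfrac12|J_{x_i}-J_{x_j}|^2~.
\eeq
Away from the cutoffs the integrand is the dipole function
$(1-x_i\cdot x_j)/[(1-x_i\cdot y)(1-x_j\cdot y)]$. These are therefore
the operators of \cite{AM,DFP}, with the cutoff placed on each current
instead of each dipole.

Coulomb exchange adds $i\pi\,\bT_i\cdot\bT_j$ to $\bG$ for every pair
of partons that are both incoming or both outgoing \cite{AM}. The
outgoing charges add up to $-(\bT_1+\bT_2)$, so these terms sum to
$2\pi i\,\bT_1\cdot\bT_2$ plus an imaginary number, which cancels in
the cross section \cite{FKS2,BNS}. The Sudakov operator is then
\begin{align}
\bd{V}^g_{t',t}&=\text{P}\exp\Big[-\int_t^{t'}\dd t''\,
(\bG+ig\bK)\Big]~,\nonumber\\
\bK&=\bT_1\cdot\bT_2~, \label{eq:V}
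\end{align}
and we use this definition on the whole colour space. The physical
value is $g=2\pi$, whilst $g=0$ removes Coulomb exchange and also
describes colour-singlet initial states. The amplitude for $n$
emissions is
\beq
\ket{\cM_n^g}=\bd{V}^g_{\tau,t_n}\bd{D}(t_n,y_n)\cdots
\bd{D}(t_1,y_1)\bd{V}^g_{t_1,0}\ket{\cM}~, \label{eq:Mn}
\eeq
and the phase space is $\dd\Pi_n=\prod_i\dd t_i\,\dd y_i$ with
$0<t_1<\dots<t_n<\tau$. We wish to compute
\beq
\Sigma_{g'g}[u]=\sum_{n=0}^\infty\int\dd\Pi_n\,
\braket{\cM_n^{g'}|\cM_n^g}\prod_{i=1}^nu(t_i,y_i) \label{eq:Sigma}
\eeq
for any measurable $u$ with values in $[-1,1]$. Cross sections have
$g'=g$, and we shall need $g'\neq g$ later. The jet veto corresponds to
$u=0$ in the gap and $u=1$ outside it. Multiplying this $u$ by a
constant gives the generating function of the fixed-multiplicity
contributions studied in \cite{DFP}, and $u=e^{-\nu v(t,y)}$ gives the
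Laplace transform of any non-negative additive observable.

Regarded as a sum over pairs, the Coulomb term would give the Wilson
lines of a Langevin equation an imaginary diffusion coefficient, which
would take them out of SU($N_c$). However, $\bK$ acts on the same two
partons no matter how many gluons have been emitted. We can therefore
keep the soft gluons as separate, unitary Wilson lines and put the
entire Coulomb term into one unitary matrix for the hard partons.

The random walk runs from soft to hard, in the time $s=\tau-t$. Let
$\xi^a(y)$ and $\zeta^a(y)$ be independent, real, three-vector valued
white noises of unit strength with respect to $\dd s\,\dd y$. Every
direction $x$ carries two SU($N_c$) matrices, $U_x$ and $W_x$, which
start from the identity and obey
\begin{align}
\dd U_x&=i\,\tf^aU_x\circ\dd\phi_x^a~,&
\dd\phi_x^a&=\int\dd y\;J_x\cdot\dd\xi^a~,\nonumber\\
\dd W_x&=i\,\tf^aW_x\circ\dd\psi_x^a~,&
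\dd\psi_x^a&=\int\dd y\;J_x\cdot\dd\eta^a~. \label{eq:lines}
\end{align}
Here $\tf^a$ are the fundamental generators, $\circ$ marks a
Stratonovich product (all other stochastic integrals are It\^o) and
\begin{align}
\dd\eta^b(y)&=u\,O_y^{ab}\,\dd\xi^a(y)+\sqrt{1-u^2}\;\dd\zeta^b(y)~,
\label{eq:eta}\\
O_y&=\Ad(U_yW_y^\dag)~, \label{eq:O}
\end{align}
with $U^\dag\tf^aU=\Ad(U)^{ab}\,\tf^b$. For a jet veto the product
$U_xW_x^\dag$ performs the random walk of \cite{Weigert,HU1,HU2},
written in a left--right form like that of \cite{LM}; see also
\cite{CH}. These equations do not involve $g$.

The new ingredient is a pair of unitary matrices on the colour space of
the hard process. They also start from the identity, and
\begin{align}
\dd\bd{U}_g&=i\sum_{j\;\text{hard}}\bT_j^a\,\bd{U}_g\circ
\dd\phi^a_{x_j}+ig\,\bK\,\bd{U}_g\,\dd s~,\nonumber\\
\dd\bd{W}_g&=i\sum_{j\;\text{hard}}\bT_j^a\,\bd{W}_g\circ
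\dd\psi^a_{x_j}+ig\,\bK\,\bd{W}_g\,\dd s~. \label{eq:hard}
\end{align}
Our first result is that, with $\EE$ the average over the noise,
\beq
\Sigma_{g'g}[u]=\EE\,\omega~,\qquad
\omega=\bra{\cM}\bd{U}_{g'}\bd{W}_g^\dag\ket{\cM}\Big|_{s=\tau}~.
\label{eq:main}
\eeq
Unitarity of the two matrices means that $|\omega|\le1$ on every
trajectory, for all $N_c$, $\tau$ and $\lambda$.

At $g=0$, $\bd{U}_0$ is the tensor product of the $U_{x_j}$, each in
the representation of its parton. In general
$\bd{U}_g=\bd{U}_0\bd{C}_U$, where
\beq
\bd{C}_U=\text{P}\exp\Big[ig\int\dd s\;
\Ad(U_{x_1}^\dag U_{x_2})^{ab}\,\bT_1^a\bT_2^b\Big]~, \label{eq:C}
\eeq
and likewise $\bd{W}_g=\bd{W}_0\bd{C}_W$. All Coulomb effects are thus
contained in two matrices of dimension 9, 24 or 64 (for $N_c=3$ and
zero, one or two incoming gluons), which do not feed back on the walk.

To prove Eq.~\eqref{eq:main} we first show that the walk exists and
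depends continuously on its inputs. We use only standard stochastic
calculus \cite{KS,Walsh}. Throughout, $c$ denotes a constant that may
change from line to line. It depends only on $N_c$, $g$, $g'$, the
number of hard partons and, where relevant, the shape of the gap. We
use the Frobenius norm for Wilson lines and the operator norm for
boldface operators.

Set Eq.~\eqref{eq:O} aside for a moment and let $O$ be any measurable,
non-anticipating field of orthogonal matrices. The covariance of
$\dd\eta$ is proportional to $u^2O^TO+1-u^2=1$, so by L\'evy's theorem
$\eta$ is itself a unit white noise. Hence $\phi_x$ and $\psi_x$ are
isotropic Brownian motions with variance rate
$\rho_x=\int\dd y\,|J_x|^2\le\Lambda$, and the linear equations
\eqref{eq:lines} have unique solutions in SU($N_c$). Take two sets of
inputs, $(J,u,O)$ and $(J',u',O')$, both obeying
Eq.~\eqref{eq:Lambda}, drive them with the same $\xi$ and $\zeta$, and
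define
\begin{align}
r(s)&=\sup_x\EE\big(\|U_x-U_x'\|^2+\|W_x-W_x'\|^2\big)~,\nonumber\\
\delta^2(s)&=\sup_x\int\dd y\,\big(|J_x-J_x'|^2+|J_x|^2|u-u'|\big)~.
\end{align}
In It\^o form
$\dd W_x=(i\tf^a\dd\psi_x^a-\frac12C_F\rho_x\dd s)W_x$. The drift of
$\|W_x-W_x'\|^2$ is therefore at most $c$ times the sum of
$\Lambda\|W_x-W_x'\|^2$, $|\rho_x-\rho_x'|\,\|W_x-W_x'\|$ and the
variance rate of $\psi_x-\psi_x'$. By the Cauchy--Schwarz inequality,
$|\rho_x-\rho_x'|\le2\sqrt\Lambda\,\delta$. Since
$(\sqrt{1-u^2}-\sqrt{1-u'^2})^2\le2|u-u'|$, the variance rate is at
most $c\,\delta^2+c\int\dd y\,|J_x|^2\|O_y-O_y'\|^2$. The same bounds
cover $U_x$, and so
\beq
r(s)\le c\int_0^s\!\dd s'\Big[\Lambda r+
\Lambda\sup_y\EE\|O_y-O_y'\|^2+\delta^2\Big]~. \label{eq:stab}
\eeq

Now iterate the map $O\mapsto\Ad(UW^\dag)$, starting from $O=1$. By
Eq.~\eqref{eq:stab} with $\delta=0$ and Gronwall's inequality, the mean
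square difference between iterates $m$ and $m+1$ is at most
$c\,(c\Lambda\tau e^{c\Lambda\tau})^m/m!$, uniformly in $y$ and $s$.
The iterates therefore converge to a solution of
Eqs.~\eqref{eq:lines}--\eqref{eq:O}. For any two solutions
$\sup_y\EE\|O_y-O'_y\|^2\le c\,r$, and Eq.~\eqref{eq:stab} gives
$r\le c\,e^{c\Lambda\tau}\int\delta^2\dd s$. In particular the solution
is unique. Two ordered exponentials of Hermitian generators differ by
at most the integrated norm of the difference of the generators, so
Eq.~\eqref{eq:C} implies
\beq
\EE|\omega-\omega'|\le c\,(1+\tau)\sup_s\sqrt{r(s)}~. \label{eq:cont}
\eeq

Next we show that the walk generates the amplitudes \eqref{eq:Mn}. Fix
directions $y_1,\dots,y_n$ and consider the unitary operator
\beq
\bd{X}_n=\bd{U}_{g'}\bd{W}_g^\dag\otimes O_{y_1}\otimes\dots\otimes
O_{y_n}~.
\eeq
It equals $\mathcal{U}\mathcal{W}^\dag$, where
$\mathcal{U}=\bd{U}_{g'}\otimes\Ad(U_{y_1})\otimes\dots
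\otimes\Ad(U_{y_n})$ and $\mathcal{W}$ is defined similarly. The It\^o
equations for these factors are
\begin{align}
\dd\,\mathcal{U}&=\Big[i\!\int\!\dd y\,\bd{D}^a\!\cdot\dd\xi^a
-(\bG-ig'\bK)\,\dd s\Big]\,\mathcal{U}~,\nonumber\\
\dd\mathcal{W}^\dag&=\mathcal{W}^\dag\Big[-i\!\int\!\dd y\,
\bd{D}^b\!\cdot\dd\eta^b-(\bG+ig\bK)\,\dd s\Big]~.
\end{align}
By Eq.~\eqref{eq:eta}, the cross term
$\dd\,\mathcal{U}\,\dd\mathcal{W}^\dag$ is $\dd s$ times
\beq
\int\dd y\;u\,O_y^{ab}\,\bd{D}^a\!\cdot\bd{X}_n\bd{D}^b
=\int\dd y\;u\,\bd{D}^\dag\bd{X}_{n+1}\bd{D}~,
\eeq
where $y_{n+1}=y$. The stochastic integrals have bounded integrands and
average to zero. Thus $\bd{F}_n(t)=\EE\,\bd{X}_n|_{s=\tau-t}$ obeys
\begin{align}
-\partial_t\bd{F}_n={}&-(\bG-ig'\bK)\,\bd{F}_n-\bd{F}_n\,(\bG+ig\bK)
\nonumber\\
&+\int\dd y\;u\,\bd{D}^\dag\bd{F}_{n+1}\bd{D}~,
\end{align}
with $\bd{F}_n(\tau)=\bd{1}$ and $\|\bd{F}_n\|\le1$. In integral form,
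\begin{align}
\bd{F}_n(t)={}&\bd{V}^{g'\dag}_{\tau,t}\bd{V}^g_{\tau,t}
\label{eq:duhamel}\\
&+\int_t^\tau\!\dd t'\!\int\!\dd y\;u\,
\bd{V}^{g'\dag}_{t',t}\bd{D}^\dag\bd{F}_{n+1}(t')\,
\bd{D}\bd{V}^g_{t',t}~.\nonumber
\end{align}
Repeated substitution into $\EE\,\omega=\bra{\cM}\bd{F}_0(0)\ket{\cM}$
produces the terms $0,\dots,n$ of Eq.~\eqref{eq:Sigma} and a remainder
containing $\bd{F}_{n+1}$.

The remainder needs care, because the emission rate grows with the
multiplicity. Let $P_j^g=\int\dd\Pi_j\|\cM_j^g\|^2$, and let $P^g_{>n}$
be the integrated squared norm of the amplitude immediately after
emission $n+1$. Integrating
$\partial_{t'}(\bd{V}^\dag\bd{V})=
-\int\dd y\,\bd{V}^\dag\bd{D}^\dag\bd{D}\bd{V}$ shows that
$P_0^g+\dots+P_n^g+P^g_{>n}=1$. If $|u|\le z<1$, the remainder is at
most $z^{n+1}(P^g_{>n}P^{g'}_{>n})^{1/2}\le z^{n+1}$, and
Eq.~\eqref{eq:main} follows. For general $u$, apply this result to $zu$
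and let $z\to1$. The series converges to $\Sigma_{g'g}[u]$ by dominated
convergence, because $\sum_j(P^g_jP_j^{g'})^{1/2}\le1$. The average
converges to $\EE\,\omega$ by Eq.~\eqref{eq:cont}, because
$\delta^2\le(1-z)\Lambda$. This completes the proof.

Two limits are instructive. For $u=0$ the noises $\xi$ and $\eta$ are
independent and $\EE\,\bd{W}_g^\dag=\bd{V}^g_{\tau,0}$, which is the
untruncated Sudakov operator. For $u=1$ the unique solution has $O=1$,
$\eta=\xi$ and $\bd{W}_g=\bd{U}_g$. Then $\omega=1$ for $g'=g$, so real
and virtual corrections cancel on each trajectory and $\sum_nP_n^g=1$.
\vspace*{1ex}

{\it Discretising the walk} -- We now specialize to a jet veto whose gap
has a fixed, piecewise smooth boundary. Divide the sphere into
$O(h^{-2})$ cells of diameter at most $h\le\lambda/8$, and $[0,\tau]$
into steps of length $\Delta\le1/\Lambda$. Replace $J$ and $u$ by their
values at one point of each cell and at the start of each step, so that
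each cell carries one pair of matrices $\hat U$, $\hat W$. In one step
we draw the Gaussian increments of $\xi$ and $\zeta$ in every cell, and
form those of $\eta$ using $\Ad(\hat U\hat W^\dag)$ from the start of
the step. We then multiply $\hat U$ and $\hat W$ on the left by
$\exp(i\tf^a\Delta\phi^a)$ and $\exp(i\tf^a\Delta\psi^a)$, where
$\Delta\phi$ and $\Delta\psi$ are the resulting increments. The
matrices $\bd{C}_{U,W}$ are advanced with the integrand of
Eq.~\eqref{eq:C} frozen at the start of the step. The resulting weight
still obeys $|\hat\omega|\le1$, and we claim that
\beq
\big|\EE\,\hat\omega-\Sigma_{gg}[u]\big|\le
c\,\Big(\frac2\lambda\Big)^{c\tau}\sqrt{\frac{h+\Delta}{\lambda}}~.
\label{eq:bias}
\eeq

To see this, let $U'$ and $W'$ solve Eq.~\eqref{eq:lines} exactly with
the frozen inputs, including $O'=\Ad(\hat U\hat W^\dag)$. Away from the
cutoffs the gradient of $J$ is at most $c/\lambda$. The directions $y$
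for which the grid changes a cutoff or the veto have measure at most
$ch$. Freezing $\vartheta$ affects each direction for a time of at most
$\Delta$, because $\vartheta$ is monotonic in $t$. With
Eq.~\eqref{eq:Lambda} this gives
$\int\delta^2\dd s\le c\,(h\tau+\Delta)/\lambda$.

Over one step, $W'$ is multiplied by an ordered exponential $\ell$ and
$\hat W$ by an ordinary exponential $\hat\ell$. Both equal
$1+i\tf^a\Delta\psi^a$ up to terms of root mean square
$c\Lambda\Delta$. The law of $\tf^a\psi^a$ is invariant under SU($N_c$)
rotations and under $\tf^a\to-\tf^{a*}$, so by Schur's lemma
$\EE\,\ell^\dag\hat\ell=\mu\,1$ with $\mu$ real. Moreover
$1-\mu=\EE\|\ell-\hat\ell\|^2/2N_c\le c\Lambda^2\Delta^2$. Since $\eta$
is a white noise, different steps are independent, and at the end of
any step
\beq
\EE\|W'-\hat W\|^2=2N_c\Big(1-\prod_{\text{steps}}\mu\Big)
\le c\Lambda^2\tau\Delta~.
\eeq
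Within a step $W'$ moves by at most $c\Lambda\Delta$ in mean square,
and the same estimates hold for $U'$. It follows that
$\EE\|O_y-O_y'\|^2\le c\,[r+\Lambda\Delta(1+\Lambda\tau)]$. Inserting
this in Eq.~\eqref{eq:stab} and using Gronwall's inequality gives
$r\le c\,e^{c\Lambda\tau}(h+\Delta)/\lambda$. The same bound then holds
for the mean square distance between the exact lines and the frozen
$\hat U$, $\hat W$, and the argument leading to Eq.~\eqref{eq:cont}
yields Eq.~\eqref{eq:bias}.

One trajectory costs $O(h^{-4}\tau/\Delta)$ arithmetic operations. By
Hoeffding's inequality, the mean of $\text{Re}\,\hat\omega$ over
$2\varepsilon^{-2}\ln(2/p)$ trajectories is within $\varepsilon$ of its
expectation with probability at least $1-p$. This number is independent
of the process, the cutoff and the veto scale. For a given hard process
and $\tau$, the full-colour cross section with Coulomb exchange can
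therefore be computed to absolute accuracy $\varepsilon$ at a cost
polynomial in $1/\varepsilon$ and $1/\lambda$. No colour space larger
than that of the hard process is ever constructed. We have not tried to
optimize the powers in Eq.~\eqref{eq:bias}.
\vspace*{1ex}

{\it Results} -- We now ask how much Coulomb exchange can change a
cross section once everything has been summed. Here the observable need
not be of product form. For any measurement functions $0\le f_n\le1$ of
the gluon momenta, let
\beq
\Sigma_f(g)=\sum_n\int\dd\Pi_n\,f_n\,\|\cM_n^g\|^2
=\bra{\Psi_g}f\ket{\Psi_g}~,
\eeq
where $\Psi_g=(\cM_0^g,\cM_1^g,\dots)$ is a unit vector because
$\sum_nP_n^g=1$. Define the rapidity range available to the incoming
dipole,
\beq
Y(t)=\frac12\int\dd y\;|J_{x_1}-J_{x_2}|^2~,
\eeq
and the quantities
\begin{align}
I(\tau)&=\int_0^\tau\!\dd t\int_t^\tau\!\dd t'\,
\exp\Big[-N_c\int_t^{t'}\!\dd t''\,Y(t'')\Big]~,\nonumber\\
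\gamma&=g^2\kappa^2I(\tau)~,\qquad\kappa=\|\bK\|~. \label{eq:gamma}
\end{align}
For $N_c=3$, $\kappa=2/3$, $4/3$, $3/2$ and $3$ for incoming $qq$,
$q\bar q$, $qg$ and $gg$. We will show that, for every hard process and
every $f$,
\beq
|\Sigma_f(g)-\Sigma_f(0)|\le\sqrt{2\gamma}~. \label{eq:bound1}
\eeq
If $\bd{H}$ has real coefficients in the colour-flow basis, as it does
for tree-level $2\to2$ scattering in QCD, then also
\beq
|\Sigma_f(g)-\Sigma_f(0)|\le6\gamma~. \label{eq:bound2}
\eeq

Eq.~\eqref{eq:main} with $u=1$ states that
$\braket{\Psi_{g'}|\Psi_g}=
\EE\bra{\cM}\bd{U}_{g'}\bd{U}_g^\dag\ket{\cM}$.
The operator $\bd{U}_g^\dag$ is an ordered exponential of independent
increments in which the smallest $t$ stands on the right. Reading the
noise in the direction of increasing $t$, we can write it as
$\bd{B}(\tau)\bd{Z}_g(\tau)$, where both factors start from the
identity and
\begin{align}
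\dd\bd{B}&=-i\sum_{j\;\text{hard}}\bT_j^a\,\bd{B}\circ\dd\phi^a_{x_j}~,
\nonumber\\
\dot{\bd{Z}}_g&=-ig\,\bK_t\,\bd{Z}_g~,\qquad
\bK_t=\bd{B}^\dag\bK\bd{B}~. \label{eq:Z}
\end{align}
Since $\bd{B}$ is unitary and independent of $g$, any finite linear
combination satisfies
\beq
\Big\|\sum_ga_g\Psi_g\Big\|^2
=\EE\,\Big\|\sum_ga_g\bd{Z}_g(\tau)\ket{\cM}\Big\|^2~. \label{eq:iso}
\eeq
Distances between states with arbitrarily many gluons can thus be
computed in the colour space of the hard process.

The operator $\bK$ commutes with $\bT_1^a+\bT_2^a$ and with all other
charges, and $[\bT_1^a,[\bT_1^a,\bK]]=N_c\bK$. Consequently
$[\bd{D}^a,\bK]=(J_{x_1}-J_{x_2})[\bT_1^a,\bK]$ and
$[\bd{D}^a,[\bd{D}^a,\bK]]=N_c|J_{x_1}-J_{x_2}|^2\,\bK$. It\^o's formula
gives
\beq
\dd\bK_t=-N_cY\,\bK_t\,\dd t+\bd{S}^a\,\dd\beta^a~, \label{eq:dK}
\eeq
where $\bd{S}^a=i\bd{B}^\dag[\bT_1^a,\bK]\bd{B}$ and
$\beta=\phi_{x_1}-\phi_{x_2}$ has variance rate $2Y$. Expanding the
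commutator, and using $\bT_1^2\le N_c$, we have for any vector $v$
\beq
\sum_a\|\bd{S}^av\|^2\le4N_c\kappa^2\|v\|^2~. \label{eq:S}
\eeq

To exploit the damping in Eq.~\eqref{eq:dK} we use a martingale
decomposition of the kind familiar from averaging theory \cite{KV}. Let
$\chi(t)$ be the inner integral in Eq.~\eqref{eq:gamma}, so that
$I=\int_0^\tau\chi\,\dd t$, $\chi(\tau)=0$ and
$\dot\chi=N_cY\chi-1$. Then
\beq
\int_0^\tau\dd t\,N_cY\chi^2=I-\tfrac12\chi(0)^2\le I~, \label{eq:chi}
\eeq
and $\dd(\chi\bK_t)=-\bK_t\,\dd t+\chi\,\bd{S}^a\dd\beta^a$. For a
bounded, differentiable, non-anticipating vector $v(t)$, integration by
parts gives
\begin{align}
\int_0^\tau\!\dd t\,\bK_tv={}&\chi(0)\,\bK\,v(0)
+\int_0^\tau\!\dd t\,\chi\,\bK_t\dot v\nonumber\\
&+\int_0^\tau\chi\,\bd{S}^av\,\dd\beta^a~. \label{eq:parts}
\end{align}

We apply this twice. First take $v=\bd{Z}_g\ket{\cM}$, for which $-ig$
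times the left-hand side is $(\bd{Z}_g(\tau)-1)\ket{\cM}$. After
multiplying by $-ig\bra{\cM}$, the boundary term is imaginary and the
last term averages to zero. Eq.~\eqref{eq:iso} then gives
\begin{align}
\|\Psi_g-\Psi_0\|^2
&=2\,\text{Re}\,\EE\bra{\cM}1-\bd{Z}_g(\tau)\ket{\cM}\nonumber\\
&=2g^2\,\text{Re}\,\EE\int_0^\tau\!\dd t\,\chi
\bra{\cM}\bK_t^2\bd{Z}_g\ket{\cM}\nonumber\\
&\le2\gamma~. \label{eq:first}
\end{align}
Since $I$ increases with $\tau$, we also have
$\EE\|(\bd{Z}_{\pm g}(t)-1)\ket{\cM}\|^2\le2\gamma$ for all $t\le\tau$.

Second, take $v=(\bd{Z}_g-\bd{Z}_{-g})\ket{\cM}$, for which $-ig$ times
the left-hand side of Eq.~\eqref{eq:parts} is
$(\bd{Z}_g+\bd{Z}_{-g}-2)\ket{\cM}$ at $t=\tau$. Now $v(0)=0$,
$\|\dot v\|\le2|g|\kappa$ and $\EE\|v\|^2\le8\gamma$. The term in
$\dot v$ contributes a vector of norm at most $2\gamma$. By the It\^o
isometry and Eqs.~\eqref{eq:S} and \eqref{eq:chi}, the last term
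contributes a vector of mean square at most
\beq
g^2\int_0^\tau\dd t\,(2Y\chi^2)(4N_c\kappa^2)(8\gamma)\le64\gamma^2~.
\eeq
Hence
\beq
\|\Psi_g+\Psi_{-g}-2\Psi_0\|\le10\gamma~. \label{eq:second}
\eeq

As the $\Psi_g$ are unit vectors, we may replace $f$ by
$\tilde f=f-\frac12$ in any difference of cross sections, and
$|\tilde f|\le\frac12$. Writing $\Phi_g=\Psi_g-\Psi_0$, we have
$\Sigma_f(g)-\Sigma_f(0)=
\text{Re}\bra{\Psi_g+\Psi_0}\tilde f\ket{\Phi_g}$, and
Eq.~\eqref{eq:bound1} follows from Eq.~\eqref{eq:first}. The part of
this difference that is even in $g$ is
\beq
\text{Re}\bra{\Psi_0}\tilde f\ket{\Phi_g+\Phi_{-g}}
+\frac12\sum_\pm\bra{\Phi_{\pm g}}\tilde f\ket{\Phi_{\pm g}}~,
\eeq
whose modulus is at most $5\gamma+\gamma$ by Eqs.~\eqref{eq:first} and
\eqref{eq:second}. Both bounds extend to mixed $\bd{H}$ by convexity.
In the colour-flow basis the charge operators and the scalar products
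are all real \cite{AM}. If $\bd{H}$ is real too, complex conjugation of
the real number $\Sigma_f(g)$ simply reverses the sign of $g$. The
cross section is then even in $g$, which proves Eq.~\eqref{eq:bound2}.

We can now put $g=2\pi$. For energy ordering $Y\ge\ln(2/\lambda-1)$ and
$I\le\tau/(N_cY)$, so for real $\bd{H}$
\beq
|\Sigma_f(2\pi)-\Sigma_f(0)|\le
\frac{24\pi^2\kappa^2\,\tau}{N_c\ln(2/\lambda-1)}~. \label{eq:energy}
\eeq
Order by order, Coulomb exchange generates powers of $\ln\lambda$, and
for this reason it was switched off in \cite{FPT1}.
Eq.~\eqref{eq:energy} shows that the sum of these terms vanishes as
$\lambda\to0$. If the Coulomb-free cross section has a limit, the cross
section with Coulomb exchange has the same limit. By
Eq.~\eqref{eq:bound1} this conclusion holds for complex $\bd{H}$ as
well. The mechanism is visible in Eq.~\eqref{eq:dK} and is analogous to
the quantum Zeno effect \cite{MS}: radiation along the beams randomizes
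the relative colour of the incoming partons in a time $1/(N_cY)$, so
that little phase can accumulate.

For transverse momentum ordering at fixed coupling,
$Y=2\ln(Q/k)=2\pi t/\alpha_s$. In terms of $w=N_c\alpha_sL^2/\pi$,
\beq
I=\frac{\tau^2}{2}\,{}_2F_2\big(1,1;\tfrac32,2;-w\big)~.
\label{eq:Ikt}
\eeq
Using $t'^2-t^2\ge t'(t'-t)$ in the exponent of Eq.~\eqref{eq:gamma}
gives
$I\le\frac{\alpha_s}{2\pi N_c}\int_0^w\dd z\,(1-e^{-z})/z$. For real
$\bd{H}$ and $w\ge1$ we therefore obtain
\beq
|\Sigma_f(2\pi)-\Sigma_f(0)|\le
\frac{12\pi\kappa^2}{N_c}\,\alpha_s\,(1+\ln w)~, \label{eq:kt}
\eeq
uniformly in $\lambda$. At fixed $\alpha_sL$ the individual
super-leading terms, $\alpha_s^{n+3}L^{2n+3}$ with $n\ge1$, diverge as
$\alpha_s\to0$. Their sum, with any number of Coulomb exchanges and
wide-angle gluons, is $O(\alpha_s\ln(1/\alpha_s))$.

This extends to the whole series a suppression that was known for terms
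with one wide-angle gluon \cite{BNS,BNSS,Boer1}. For example, for
forward $qq$ scattering by colour-singlet exchange with a gap of width
$Y_{\text{gap}}$, Eq.~(21) of \cite{BNS} gives the two-exchange tower,
relative to the Born cross section, as
\begin{align}
&-\frac{4C_F}{3\pi}\,\alpha_s^3L^3\,Y_{\text{gap}}\;
{}_2F_2\big(1,1;2,\tfrac52;-w\big)\nonumber\\
&\qquad=-8\pi^2C_FY_{\text{gap}}\int_0^\tau\dd t\,I(t)~,
\end{align}
where the equality follows by integrating Eq.~\eqref{eq:Ikt} term by
term. The known result is thus governed by the same function $I$, and
at fixed $\alpha_sL$ it is of order $\alpha_s\ln w$. This suggests,
though it does not prove, that the rate in Eq.~\eqref{eq:kt} is
optimal.

These bounds do not imply that Coulomb exchange is negligible at the
LHC. For $\alpha_s\approx0.1$ the right-hand side of Eq.~\eqref{eq:kt}
is of order one or larger, and Eq.~\eqref{eq:main} must be evaluated.
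They also concern absolute differences, and so allow large relative
corrections to strongly Sudakov-suppressed global observables, for
which see \cite{BFH,DFMN}. They do have a use in simulation. The
weights with and without Coulomb exchange can be computed on the same
trajectory, and they differ by at most
$\|(\bd{U}_g^\dag-\bd{U}_0^\dag)\ket{\cM}\|
+\|(\bd{W}_g^\dag-\bd{W}_0^\dag)\ket{\cM}\|$.
The two terms have the same distribution, so by Eq.~\eqref{eq:first}
this estimator of the Coulomb correction has variance at most
$8\gamma$.
\vspace*{1ex}

{\it Conclusions} -- Soft-gluon evolution with Coulomb exchange can be
simulated with bounded weights and without truncating the colour
expansion, the gluon multiplicity or the number of exchanges. The only
addition needed to an existing Wilson-line simulation is the pair of
matrices in Eq.~\eqref{eq:C}, together with the lines that drive them.
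The same representation shows that, within the soft approximation, the
Coulomb-free resummation is asymptotically correct at fixed
$\alpha_sL$. Unlike a parton shower, the method computes cross sections
of the form \eqref{eq:Sigma} and does not generate events. It should
provide benchmarks for algorithms that do. A numerical implementation
and the inclusion of hard-collinear emission and recoil remain to be
done.

\begin{thebibliography}{99}

\bibitem{DFP} M.~De~Angelis, J.~R.~Forshaw and S.~Pl\"atzer,
Phys. Rev. Lett. {\bf 126}, 112001 (2021), arXiv:2007.09648.

\bibitem{FPT1} J.~R.~Forshaw, S.~Pl\"atzer and F.~Torre~Gonz\'alez,
JHEP {\bf 02}, 174 (2026), arXiv:2502.12133.

\bibitem{FPT2} J.~R.~Forshaw, S.~Pl\"atzer and F.~Torre~Gonz\'alez,
JHEP {\bf 09}, 207 (2025), arXiv:2505.13183.

\bibitem{HP} J.~Haag and S.~Pl\"atzer, arXiv:2612.37262.

\bibitem{NS} Z.~Nagy and D.~E.~Soper,
Phys. Rev. D {\bf 100}, 074005 (2019), arXiv:1908.11420.

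\bibitem{Weigert} H.~Weigert,
Nucl. Phys. B {\bf 685}, 321 (2004), arXiv:hep-ph/0312050.

\bibitem{HU1} Y.~Hatta and T.~Ueda,
Nucl. Phys. B {\bf 874}, 808 (2013), arXiv:1304.6930.

\bibitem{HU2} Y.~Hatta and T.~Ueda,
Nucl. Phys. B {\bf 962}, 115273 (2021), arXiv:2011.04154.

\bibitem{DS} M.~Dasgupta and G.~P.~Salam,
Phys. Lett. B {\bf 512}, 323 (2001), arXiv:hep-ph/0104277.

\bibitem{FKS1} J.~R.~Forshaw, A.~Kyrieleis and M.~H.~Seymour,
JHEP {\bf 08}, 059 (2006), arXiv:hep-ph/0604094.

\bibitem{FKS2} J.~R.~Forshaw, A.~Kyrieleis and M.~H.~Seymour,
JHEP {\bf 09}, 128 (2008), arXiv:0808.1269.

\bibitem{BNS} T.~Becher, M.~Neubert and D.~Y.~Shao,
Phys. Rev. Lett. {\bf 127}, 212002 (2021), arXiv:2107.01212.

\bibitem{BNSS} T.~Becher, M.~Neubert, D.~Y.~Shao and M.~Stillger,
JHEP {\bf 12}, 116 (2023), arXiv:2307.06359.

\bibitem{Boer1} P.~B\"oer, P.~Hager, M.~Neubert, M.~Stillger and X.~Xu,
JHEP {\bf 08}, 035 (2024), arXiv:2405.05305.

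\bibitem{Boer2} P.~B\"oer, P.~Hager, M.~Neubert, M.~Stillger and X.~Xu,
JHEP {\bf 08}, 036 (2024), arXiv:2407.01691.

\bibitem{Schalch} N.~Schalch, arXiv:2609.34984.

\bibitem{AM} R.~\'Angeles~Mart\'inez, M.~De~Angelis, J.~R.~Forshaw,
S.~Pl\"atzer and M.~H.~Seymour,
JHEP {\bf 05}, 044 (2018), arXiv:1802.08531.

\bibitem{LM} T.~Lappi and H.~M\"antysaari,
Eur. Phys. J. C {\bf 73}, 2307 (2013), arXiv:1212.4825.

\bibitem{CH} S.~Caron-Huot,
JHEP {\bf 03}, 036 (2018), arXiv:1501.03754.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve,
{\it Brownian Motion and Stochastic Calculus}, 2nd ed.
(Springer, 1991).

\bibitem{Walsh} J.~B.~Walsh,
{\it An Introduction to Stochastic Partial Differential Equations},
Lecture Notes in Mathematics {\bf 1180}, 265 (Springer, 1986).

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan,
Commun. Math. Phys. {\bf 104}, 1 (1986).

\bibitem{MS} B.~Misra and E.~C.~G.~Sudarshan,
J. Math. Phys. {\bf 18}, 756 (1977).

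\bibitem{BFH} A.~Banfi, J.~R.~Forshaw and J.~Holguin, arXiv:2511.11799.

\bibitem{DFMN} M.~Dasgupta, A.~Fraley, P.~F.~Monni and S.~Nabeebaccus,
arXiv:2611.21763.

\end{thebibliography}

\end{document}
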